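# Companion forms from a pair of lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Gee's companion forms theorem over totally real fields in which $p$ splits completely. A weight and its companion are the two constituents of the reduction of a cuspidal representation of $\mathrm{GL}_2(\mathbf F_p)$. We compare the spaces of weight two forms attached to two lattices in this representation. The local input is a dimension count for group schemes of order $p$. The proof uses no deformation theory, modularity lifting, Kodaira–Spencer theory, Hida families or level lowering.

## 1. Introduction

Let $F$ be a totally real field, and fix an isomorphism $\mathbf C\cong\overline{\mathbf Q}_p$. Write $\chi$ for the $p$-adic cyclotomic character and $\omega$ for its reduction. A tilde denotes a Teichmüller lift.

A *form of weight* $w\ge2$ is a cuspidal automorphic representation $\pi$ of $\mathrm{GL}_2(\mathbf A_F)$ whose archimedean components are the discrete series of weight $w$ with central character $a\mapsto a^{2-w}$. It has *level* $\mathfrak n$ if it has a nonzero $U_1(\mathfrak n)$-fixed vector. Let $\theta_\pi$ be its system of Hecke eigenvalues and $\rho_\pi$ its $p$-adic Galois representation. An arithmetic Frobenius at $v\nmid\mathfrak np$ has characteristic polynomial $X^2-\theta_\pi(T_v)X+\mathbf Nv\,\theta_\pi(S_v)$.

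**Theorem.** *Let $p\ge5$ split completely in $F$. Let $\pi$ be a form of weight $k$, with $2\le k<p$, and of level $\mathfrak n$ prime to $p$. Suppose that $\pi$ is ordinary at every $\mathfrak p\mid p$, and that $\bar\rho=\bar\rho_\pi:G_F\to\mathrm{GL}_2(\overline{\mathbf F}_p)$ is irreducible and tamely ramified at every $\mathfrak p\mid p$. Then there is a form $\pi'$ of weight $k'=p+1-k$ and level $\mathfrak n$ with*
$$\bar\rho_{\pi'}\cong\bar\rho\otimes\omega^{k'-1}.$$

This contains the main theorem of Gee [G1], whose hypothesis $2<k<p$ forces $p\ge5$.

By Wiles [Wi, Theorem 2], ordinarity implies that $\rho_\pi|_{I_\mathfrak p}$ is an extension of $1$ by $\chi^{k-1}$. Tameness then gives
$$\bar\rho|_{I_\mathfrak p}\cong\omega^{k-1}\oplus1\quad\text{for all }\mathfrak p\mid p,\qquad\text{with }\omega^{k-1}\ne1.\tag{1}$$
We use ordinarity and tameness only through (1).

### Earlier proofs

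For $F=\mathbf Q$ the theorem is due to Gross [Gr] and Coleman–Voloch [CV]. Faltings–Jordan [FJ] gave another proof using crystalline cohomology.

Gee's first proof [G1] extends [CV]. It constructs semistable models of unitary Shimura curves and a theta operator on Igusa curves, and compares the Kodaira–Spencer and Serre–Tate pairings. It also needs base change and descent, Hida theory, and level raising and lowering.

The shortest earlier proof we know is Gee's second one [G2], which also treats primes that do not split. It constructs a Galois lift by Ramakrishna's method and applies Kisin's modularity lifting theorem and Hida theory. Solvable images are handled separately, by Langlands–Tunnell. The lift may ramify at new primes, so level lowering is needed to return to level $\mathfrak n$. The later and more general results of [GG], [GLS], [GK] and [EGS] also rest on Taylor–Wiles patching.

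### What is new

The contribution is the proof. Its inputs are classical:

- the Jacquet–Langlands and Eichler–Shimura descriptions of spaces of forms;
- the abelian varieties attached to weight two forms, with Carayol's local–global compatibility for $\ell\ne p$;
- Oort–Tate and Dieudonné theory.

We neither construct a Galois lift nor compute on an integral model of a Shimura curve. The level away from $p$ never changes, and all primes above $p$ are treated at once. Dihedral images and the weight $k'=2$ need no separate argument.

The idea is as follows. A cuspidal representation has lattices $pL\subset L'\subset L$ such that $L/L'$ is the given weight and $L'/pL$ is its companion. Suppose $F=\mathbf Q$. If the companion weight did not occur, the weight two forms of this cuspidal type would have ordinary Galois representations modulo $p$ itself, and not merely modulo a uniformiser. Their $p$-divisible groups have tangent spaces too small for this to be compatible with (1).

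The comparison of lattices is inspired by Breuil's lattice conjecture [Br] and its proof by Emerton–Gee–Savitt [EGS], which uses patching and the equation $XY=p$ for local deformation rings (see [Sa], [BM]). Proposition 2(b) below is an elementary substitute for that equation, and §6 shows that no patching is needed to use it. Lemmas 1 and 4 and Proposition 2(a) are known (compare [CDT], [BDJ], [Sa]), as is the technique of group schemes with descent data. We include their proofs.

## 2. Two representations of $\mathrm{GL}_2(\mathbf F_p)$

Let $\mathbf F$ be a finite field over which $\bar\rho$ is defined, and put $\mathcal O=W(\mathbf F)$. It is important that $p$ is a uniformiser of $\mathcal O$. Consider the irreducible representations
$$\sigma=\mathrm{Sym}^{k-2}\mathbf F^2,\qquad\sigma'=\mathrm{Sym}^{k'-2}\mathbf F^2\otimes{\det}^{k-1}.$$

The character $\xi(\alpha)=\tilde\alpha^{\,k-1-p}$ of $\mathbf F_{p^2}^\times$ satisfies $\xi\ne\xi^p$. Let $\Theta$ be the associated cuspidal representation of $\mathrm{GL}_2(\mathbf F_p)$. Its character is as follows.

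| Element | Character value |
|---|---|
| scalar $a$ | $(p-1)\tilde a^{k-2}$ |
| $a$ times a nontrivial unipotent | $-\tilde a^{k-2}$ |
| distinct eigenvalues in $\mathbf F_p$ | $0$ |
| eigenvalues $\alpha,\alpha^p\notin\mathbf F_p$ | $-\xi(\alpha)-\xi(\alpha^p)$ |

**Lemma 1.** *The representation $\Theta$ is defined over $\mathcal O[1/p]$, and has stable $\mathcal O$-lattices $pL\subset L'\subset L$ with $L/L'\cong\sigma$ and $L'/pL\cong\sigma'$.*

*Proof.* The character takes values in $\mathbf Q_p$. By the table, the subgroup $\{\mathrm{diag}(a,1)\}$ has a one-dimensional space of invariants, so the Schur index is $1$. Hence $\Theta$ is defined over $\mathbf Q_p$.

At a semisimple element whose eigenvalues have Teichmüller lifts $x\ne y$, the Brauer character of $\sigma\oplus\sigma'$ equals
$$\frac{x^{k-1}-y^{k-1}+x^{p-1}y^{k-1}-x^{k-1}y^{p-1}}{x-y}.$$
This is $0$ if $x^{p-1}=y^{p-1}=1$. It is $-x^{k-1}/y-y^{k-1}/x$ if $y=x^p$ and $x=y^p$. Both values agree with the table, as do the values at scalars.

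So for any stable lattice $L_0$, the constituents of $L_0/pL_0$ are $\sigma$ and $\sigma'$. Choose a stable lattice $L_1$ strictly between $pL_0$ and $L_0$. One of the pairs $(L_0,L_1)$ and $(L_1,pL_0)$ is as required. ∎

For $k>2$, let $P$ be the principal series lattice of functions $f:\mathbf F_p^2\setminus\{0\}\to\mathcal O$ with $f(ax)=\tilde a^{k-2}f(x)$. For $k=2$, let $P=\mathcal O$ be the trivial representation. Homogeneous polynomials of degree $k-2$ give an embedding
$$\sigma\hookrightarrow P/pP.\tag{2}$$

For $\mathfrak p\mid p$, say that a form $\Pi$ has *type $\tau$ at $\mathfrak p$* if $(\tau\otimes\Pi_\mathfrak p)^{\mathrm{GL}_2(\mathbf Z_p)}\ne0$. We use the standard description of these two types [CDT, §4.2].

- **Type $P$.** The representation $\Pi_\mathfrak p$ is a principal series. Its Langlands parameter restricts to inertia as $1\oplus\eta$, with $\eta^{p-1}=1$.
- **Type $\Theta$.** The representation $\Pi_\mathfrak p$ is supercuspidal. Its parameter restricts to inertia as $\eta\oplus\eta^p$, with $\eta^{p^2}=\eta\ne\eta^p$.

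In both cases the monodromy operator is zero. We shall not need to know which character $\eta$ is, so normalisations of the local correspondence play no role.

## 3. The local computation

Let $K_0=W(\overline{\mathbf F}_p)[1/p]$, and identify its absolute Galois group $I$ with the inertia group of $\mathbf Q_p$. Normalise the valuation by $\mathrm{val}(p)=1$. Put $\psi=\chi\tilde\omega^{k-2}$ and
$$J=\{(g-\psi(g))(g'-1):g,g'\in I\}\subset\mathbf Z_p[I].$$
The set $J$ annihilates every extension of $1$ by $\psi$.

Let $K/K_0$ be a finite tame extension, with cyclic Galois group $\Delta$. A *descent datum* on a finite flat commutative group scheme or $p$-divisible group $H$ over $\mathcal O_K$ is a semilinear action of $\Delta$ respecting the group law. It makes $I$ act on $H(\overline K)$.

Since $K/K_0$ is totally ramified, $\Delta$ also acts on the special fibre by $\overline{\mathbf F}_p$-automorphisms. Hence it acts linearly on the contravariant Dieudonné module $\mathbf D(H)$ of the special fibre, commuting with the Frobenius $\varphi$ and with the Verschiebung. We identify characters of $\Delta$ with their reductions.

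We use two classical facts.

**Dieudonné theory** [De, Chapter III]. On special fibres, $\mathbf D$ is an exact anti-equivalence. A group of order $p^m$ has a module of length $m$. For a $p$-divisible group $\mathcal G$ we have $\mathbf D(\mathcal G[p])=\mathbf D(\mathcal G)/p$ and $\dim\mathbf D(\mathcal G)/\varphi\mathbf D(\mathcal G)=\dim\mathcal G$.

**Oort–Tate theory** [OT]. A group of order $p$ over $\mathcal O_K$ has algebra $\mathcal O_K[x]/(x^p-ax)$, with $0\le\mathrm{val}(a)\le1$. Here $\mathcal O_Kx$ is the part of the augmentation ideal on which each $m\in\mathbf F_p^\times$ acts by $\tilde m$. The group is étale exactly when $\mathrm{val}(a)=0$, and multiplicative exactly when $\mathrm{val}(a)=1$.

**Proposition 2.** *Let $R$ be the ring of integers in an extension of $\mathbf Q_p$ of degree $n$, with maximal ideal $\lambda$. Let $\mathcal G/\mathcal O_K$ be a $p$-divisible group of dimension $n$, with a descent datum and a commuting action of $R$. Suppose that its Tate module $T$ is free of rank two over $R$, and that $T/\lambda T\cong\omega^{k-1}\oplus1$ as an $I$-module.*

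*(a) If $K=K_0(\zeta_p)$ and $\mathbf D(\mathcal G)^\Delta\ne0$, then $JT=0$.*

*(b) If the only characters of $\Delta$ in $\mathbf D(\mathcal G)$ are $\eta$ and $\eta^p$, where $\eta^{p^2}=\eta\ne\eta^p$, then $JT\not\subset pT$.*

*Proof.* The $\mathbf F_p[I]$-module $N=T/pT$ is filtered by copies of $T/\lambda T$. Its composition factors are therefore $1$ and $\omega^{k-1}$, each occurring $n$ times.

Given two $I$-stable subgroups of $N$, one of index $p$ in the other, form the quotient of their schematic closures in $\mathcal G[p]$. Call such a quotient a *piece*. A piece $H$ is a group of order $p$ with descent datum. The group $I$ acts on $H(\overline K)$ by a character $\varepsilon_H\in\{1,\omega^{k-1}\}$, and both characters occur.

In Oort–Tate coordinates, let $y$ be the value of $x$ at a nonzero point of $H$. Then $y^{p-1}=a$.

**(a)** The points of each piece are defined over $K$, so $y\in K$. Since $[K:K_0]=p-1$, it follows that $\mathrm{val}(a)$ is an integer. Every piece is thus étale or multiplicative.

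Hence the connected part $\mathcal G^0$ is multiplicative, of height $\dim\mathcal G=n$. The Tate modules of $\mathcal G^{\text{ét}}$ and $\mathcal G^0$ therefore have rank one over $R$. So, with their descent data, these groups are twists of $(\mathbf Q_p/\mathbf Z_p)^n$ and $(\mu_{p^\infty})^n$ by characters $\tilde\omega^i$ and $\tilde\omega^j$ of $\Delta$.

Reduction modulo $\lambda$ gives $\{\omega^i,\omega^{j+1}\}=\{1,\omega^{k-1}\}$. Thus $(i,j)\equiv(0,k-2)$ or $(k-1,-1)$ modulo $p-1$. In the second case both twists are nontrivial, which contradicts $\mathbf D(\mathcal G)^\Delta\ne0$. So $T$ is an extension of $1$ by $\psi$.

**(b)** For a piece $H$, let $\eta_H\in\{\eta,\eta^p\}$ be the character of $\Delta$ on the line $\mathbf D(H)$.

*Step 1: $\eta_H$ and $\varepsilon_H$ determine each other.* Frobenius and Verschiebung are semilinear, so they interchange the $\eta$- and $\eta^p$-eigenspaces. They therefore vanish on $\mathbf D(H)$. So $H$ has special fibre $\alpha_p$, and
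$$0<\mathrm{val}(a)<1.$$

The line $\mathcal O_Kx$ is $\Delta$-stable, say $g(x)=c_gx$. The reduction of $g\mapsto c_g$ is the character of $\Delta$ on the cotangent space of the special fibre. If $y=x(Q)$ and $g\in I$, then
$$g(y)=(gx)(gQ)=c_g\,\tilde\varepsilon_H(g)\,y.$$

Let $H'$ be a second piece, with data $a',y',c'_g$, and suppose that $\eta_{H'}=\eta_H$. The two special fibres are $\Delta$-equivariantly isomorphic, because their Dieudonné modules are. So $c_g\equiv c'_g$, where congruences are modulo the maximal ideal of $\mathcal O_{\overline K}$. Hence $z=y/y'$ satisfies
$$g(z)/z\equiv\varepsilon_H(g)/\varepsilon_{H'}(g)\qquad(g\in I).\tag{3}$$

Raising (3) to the power $p-1$ shows that $b=a/a'\in K$ satisfies $g(b)/b\equiv1$ for all $g$. For a uniformiser $\varpi$ of $K$, the reduction of $g\mapsto g(\varpi)/\varpi$ is a character of order $[K:K_0]$. It follows that $\mathrm{val}(b)\in\mathbf Z$. But $-1<\mathrm{val}(b)<1$, so $b$ and $z$ are units. Then $g(z)\equiv z$, and (3) gives $\varepsilon_H=\varepsilon_{H'}$.

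Thus $\eta_H\mapsto\varepsilon_H$ is a well-defined map from a set with at most two elements onto a set with two elements. It is a bijection.

*Step 2: a dimension bound.* Let $N_1$ and $N_2$ be the subspaces of $N$ on which $I$ acts by $\omega^{k-1}$ and by $1$ respectively. Let $H_1$ and $H_2$ be their closures in $\mathcal G[p]$.

Filter each $H_i$ by pieces. Since $p\nmid|\Delta|$, Step 1 shows that $\Delta$ acts on one of $\mathbf D(H_1),\mathbf D(H_2)$ by $\eta$, and on the other by $\eta^p$. So $\varphi$ vanishes on both, and both are quotients of $\mathbf D(\mathcal G)/\varphi\mathbf D(\mathcal G)$. Their characters differ, so their direct sum is also a quotient. Therefore
$$\dim_{\mathbf F_p}N_1+\dim_{\mathbf F_p}N_2\le\dim\mathcal G=n.\tag{4}$$

*Step 3.* Suppose that $JN=0$. Since $\psi$ reduces to $\omega^{k-1}$, we have $(g'-1)N\subset N_1$ for all $g'\in I$. So $I$ acts trivially on $N/N_1$, which forces $\dim N_1=n$. On the other hand, $N[\lambda]\cong T/\lambda T\cong\omega^{k-1}\oplus1$, so $N_2\ne0$. This contradicts (4). ∎

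## 4. Forms of weight two

For each $\mathfrak p\mid p$, identify $I$ with an inertia group $I_\mathfrak p\subset G_F$. Let $J_\mathfrak p\subset\mathbf Z_p[G_F]$ be the image of $J$.

**Corollary 3.** *Let $\Pi$ be a form of weight $2$ with $\bar\rho_\Pi\cong\bar\rho$. Suppose that $F=\mathbf Q$ or that $\Pi$ is supercuspidal at some finite place.*

*(a) If $\Pi$ has type $P$ at $\mathfrak p$, then $\rho_\Pi(J_\mathfrak p)=0$.*

*(b) If $\Pi$ has type $\Theta$ at $\mathfrak p$, then $|\mathrm{tr}\,\rho_\Pi(hj)|_p>|p|_p$ for some $h\in G_F$ and $j\in J_\mathfrak p$.*

*Proof.* We recall the standard facts about such a form ([Ca]; see also [YZZ, §3.2]). It occurs in the Jacobian of a modular or Shimura curve. This gives a number field $E\subset\mathbf C$ and an abelian variety $A/F$ of dimension $[E:\mathbf Q]$, with an action of $\mathcal O_E$, whose Tate modules realise the Galois representations of $\Pi$. For $\ell\ne p$, Carayol's theorem says that $I_\mathfrak p$ acts on the rank two $E\otimes\mathbf Q_\ell$-module $V_\ell A$ through the Langlands parameter of $\Pi_\mathfrak p$.

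Let $\lambda$ be the place of $E$ given by $E\subset\mathbf C\cong\overline{\mathbf Q}_p$. Put $R=\mathcal O_{E,\lambda}$ and $n=[E_\lambda:\mathbf Q_p]$. Let $K/K_0$ be the tame extension of degree $p-1$ in case (a), and of degree $p^2-1$ in case (b).

By §2 and the Néron–Ogg–Shafarevich criterion [ST], $A$ has good reduction over $K$. Its Néron model over $\mathcal O_K$ carries a descent datum. Let $\mathcal G$ be the $\lambda$-part of its $p$-divisible group. We check the hypotheses of Proposition 2.

*The Tate module.* The module $T$ is a $G_F$-stable $R$-lattice for $\rho_\Pi$. As $\bar\rho$ is irreducible, $T/\lambda T$ is a model of $\bar\rho$. By (1), its restriction to $I$ is $\omega^{k-1}\oplus1$.

*The dimension.* Every embedding $F\to\mathbf C$ is real. Complex conjugation on $A(\mathbf C)$ thus induces an $E\otimes\mathbf C$-linear involution of $H_1(A(\mathbf C),\mathbf C)$ that exchanges the two Hodge summands. Hence $\mathrm{Lie}\,A$ is free of rank one over $E\otimes F$, and $\dim\mathcal G=n$.

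*The action of $\Delta$.* Let $t(g)\in E$ be the trace of $g\in\Delta$ on $V_\ell A$ over $E\otimes\mathbf Q_\ell$. Then $t=1+\eta$ in case (a), and $t=\eta+\eta^p$ in case (b). In both cases $t(g)$ lies in $\mathbf Q_p\subset E_\lambda$.

An endomorphism of an abelian variety over $\overline{\mathbf F}_p$ has the same trace on the Dieudonné module as on $V_\ell$ [De, Chapter V]. For the endomorphism $eg$ of the special fibre, with $e\in\mathcal O_E$, this trace is $\mathrm{Tr}_{E/\mathbf Q}(e\,t(g))$. Extend this identity linearly to $e\in\mathcal O_E\otimes\mathbf Z_p$, and take $e$ to be the idempotent of $\lambda$. We find that $\mathbf D(\mathcal G)$ has character $n\,t$. (Replacing $g$ by $g^{-1}$, according to one's conventions, only replaces $\eta$ by $\eta^{-1}$.)

So Proposition 2 applies, and it gives (a) at once. In case (b), it gives $j\in J_\mathfrak p$ with $\rho_\Pi(j)\notin p\,\mathrm{End}_R(T)$. By Burnside's theorem and Nakayama's lemma, $\rho_\Pi(G_F)$ spans $\mathrm{End}_R(T)$ over $R$. The trace pairing on $\mathrm{End}_R(T)$ is perfect, so $\mathrm{tr}\,\rho_\Pi(hj)\notin pR$ for some $h$. ∎

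## 5. Spaces of modular forms

This section recalls a standard construction.

Choose $\delta\in\{0,1\}$ with $\delta\equiv[F:\mathbf Q]\pmod2$. Let $D/F$ be the quaternion algebra that is split at all finite places and at exactly $\delta$ infinite places. Let $D_+^\times$ be its group of elements of totally positive reduced norm. Identify $(D\otimes_F\mathbf A_F^\infty)^\times$ with $\mathrm{GL}_2(\mathbf A_F^\infty)$, and put
$$U=U_1(\mathfrak n),\qquad U_p=\prod_{\mathfrak p\mid p}\mathrm{GL}_2(\mathbf Z_p),\qquad Z=F^\times\cap U.$$

A *coefficient module* is a finitely generated $\mathcal O$-module $V$ with a continuous action of $U_p$ that is trivial on $Z$. Put $V_w=\bigotimes_{\mathfrak p\mid p}\mathrm{Sym}^{w-2}\mathcal O^2$.

An element $z\in Z$ has norm $\pm1$, and evaluating the central character of $\pi$ at $z$ gives $\mathrm N_{F/\mathbf Q}(z)^{k-2}=1$. Hence $V_k$ is a coefficient module. So is $V_{k'}$, since $k'\equiv k\pmod2$. So is every tensor product over the primes $\mathfrak p\mid p$ with factors among $L$, $L'$ and $P$, since a scalar $a$ acts on each factor by $\tilde a^{k-2}$.

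Define
$$\mathcal A(V)=\{f:\mathrm{GL}_2(\mathbf A_F^\infty)\to V\ :\ f(gu)=u_p^{-1}f(g)\text{ for }u\in U\},$$
$$H^i(V)=H^i(D_+^\times/Z,\mathcal A(V)),$$
where $D_+^\times$ acts by left translation. The algebra $\mathbf T=\mathcal O[T_v,S_v:v\nmid\mathfrak np]$ acts through right translation. Let $\mathfrak m\subset\mathbf T$ be the maximal ideal attached to $\bar\rho$, and set
$$M(V)=H^\delta(V)_\mathfrak m.$$

**Lemma 4.** *The functor $M$ is exact and takes values in finitely generated $\mathcal O$-modules. In particular, if $V$ is $\mathcal O$-free, then so is $M(V)$, and $M(V/pV)=M(V)/pM(V)$.*

*Proof.* By Shapiro's lemma, $H^i(V)$ is a finite sum of groups $H^i(\Gamma,V)$, where $\Gamma=(D_+^\times\cap gUg^{-1})/Z$ is a subgroup of $D^\times/F^\times$. Each $\Gamma$ is finite if $\delta=0$, and is a Fuchsian group of finite covolume if $\delta=1$.

If $\gamma$ had order $p$ in $D^\times/F^\times$, the ratio $\zeta$ of its eigenvalues would be a primitive $p$-th root of unity. Then $\zeta+\zeta^{-1}+2=\mathrm{Trd}(\gamma)^2/\mathrm{Nrd}(\gamma)$ would lie in $F$. This is impossible, since $p\ge5$ is unramified in $F$. So $\Gamma$ has no $p$-torsion. Hence $H^i(V)$ is finitely generated and vanishes for $i>2\delta$. This settles the case $\delta=0$.

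For $\delta=1$ we must show that $H^0(V)_\mathfrak m=H^2(V)_\mathfrak m=0$. By the long exact sequence and Nakayama's lemma, we may assume that $V$ is finite. Let $V^\vee$ be its Pontryagin dual.

By strong approximation, the functions in $H^0(V)$ and $H^0(V^\vee)$ factor, via the determinant, through a narrow ray class group. If $v$ is trivial in that group, then $T_v=1+\mathbf Nv$ and $S_v=1$ on both spaces. The same holds on $H^2(V)$. Indeed, this group is zero if $F=\mathbf Q$. Otherwise it is Poincaré dual to $H^0(V^\vee)$, with $T_v$ and $S_v$ adjoint to $S_v^{-1}T_v$ and $S_v^{-1}$.

If either localisation were nonzero, Chebotarev's theorem would therefore show that $\bar\rho$ has trivial semisimplification over some finite abelian extension of $F$. By Clifford's theorem, $\bar\rho$ would have abelian image. This contradicts irreducibility. ∎

The Eichler–Shimura–Matsushima isomorphism and the Jacquet–Langlands correspondence ([MS], [JL]) describe these spaces in characteristic zero. Let $\tau$ be an $\mathcal O$-free representation of $\prod_\mathfrak p\mathrm{GL}_2(\mathbf F_p)$ such that $V_w\otimes\tau$ is a coefficient module. Then
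$$M(V_w\otimes\tau)\otimes_\mathcal O\overline{\mathbf Q}_p\cong\bigoplus_\Pi\big((\tau\otimes\Pi^\infty)^U\big)^{\oplus2^\delta}.\tag{5}$$
Here $\Pi$ runs over the forms of weight $w$ with $\bar\rho_\Pi\cong\bar\rho$, and $\mathbf T$ acts on the $\Pi$-summand by $\theta_\Pi$. One-dimensional and Eisenstein contributions disappear on localising, because $\bar\rho$ is irreducible. We need (5) only when $w=2$ or $\tau$ is trivial.

Lemma 4 and (5) hold equally for the functor $M'(V)=H^\delta(V)_{\mathfrak m'}$, where $\mathfrak m'$ is attached to $\bar\rho\otimes\omega^{1-k}$.

## 6. Proof of the theorem

Put $\Lambda=\bigotimes_{\mathfrak p\mid p}L'$. Let $\Lambda_\mathfrak p$ and $P_\mathfrak p$ be obtained from $\Lambda$ by replacing the factor at $\mathfrak p$ with $L$ and with $P$ respectively. Lemma 1 and (2) give three facts:

1. $V_k/pV_k=\bigotimes_\mathfrak p\sigma$ is a subquotient of $\Lambda$.
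2. $p\Lambda_\mathfrak p\subset\Lambda\subset\Lambda_\mathfrak p$, and $\Lambda_\mathfrak p/\Lambda$ is a subquotient of $P_\mathfrak p$.
3. $\Lambda/\sum_\mathfrak p p\Lambda_\mathfrak p\cong\bigotimes_\mathfrak p\sigma'$.

**Step 1: a form of cuspidal type.** The form $\pi$ shows that $M(V_k)\ne0$. By Lemma 4 and fact 1, $M(\Lambda)$ is nonzero and $\mathcal O$-free. Choose a weight two form $\Pi_0$ that contributes to it in (5). This form has type $\Theta$ at every $\mathfrak p\mid p$.

Choose a nonzero linear form $\phi$ on $M(\Lambda)\otimes\overline{\mathbf Q}_p$ such that $\phi(tm)=\theta_{\Pi_0}(t)\phi(m)$ for all $t\in\mathbf T$. For a lattice $X\subset M(\Lambda)[1/p]$, put
$$\|X\|=\max_{m\in X}|\phi(m)|_p>0.$$
By exactness, each $M(\Lambda_\mathfrak p)$ is such a lattice, and $pM(\Lambda_\mathfrak p)\subset M(\Lambda)\subset M(\Lambda_\mathfrak p)$.

**Step 2: the inequality.** We claim that
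$$\|pM(\Lambda_\mathfrak p)\|<\|M(\Lambda)\|\qquad\text{for every }\mathfrak p\mid p.\tag{6}$$

Fix $\mathfrak p$. Corollary 3(b) gives an element $x=hj$, with $h\in G_F$ and $j\in J_\mathfrak p$, such that $|\mathrm{tr}\,\rho_{\Pi_0}(x)|_p>|p|_p$.

Let $\Pi_1,\dots,\Pi_r$ be the forms that contribute to $M(P_\mathfrak p)$. They have type $P$ at $\mathfrak p$. If $F\ne\mathbf Q$, there is another prime above $p$, and they are supercuspidal there. So Corollary 3(a) gives $\mathrm{tr}\,\rho_{\Pi_i}(x)=0$ for $1\le i\le r$.

The image of $(\theta_{\Pi_0},\dots,\theta_{\Pi_r}):\mathbf T\to\overline{\mathbf Q}_p^{\,r+1}$ is a finitely generated $\mathcal O$-module, so it is closed. It contains $(\mathrm{tr}\,\rho_{\Pi_i}(g))_i$ whenever $g$ is a Frobenius element at a place $v\nmid\mathfrak np$. By Chebotarev's theorem it contains this vector for all $g\in G_F$, and by linearity for all $g\in\mathbf Z_p[G_F]$. Taking $g=x$, we obtain $t\in\mathbf T$ with
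$$|\theta_{\Pi_0}(t)|_p>|p|_p,\qquad\theta_{\Pi_1}(t)=\dots=\theta_{\Pi_r}(t)=0.$$

By (5), $t$ annihilates the $\mathcal O$-free module $M(P_\mathfrak p)$. By fact 2 and exactness, it annihilates $M(\Lambda_\mathfrak p)/M(\Lambda)$. Therefore
$$\|pM(\Lambda_\mathfrak p)\|<|\theta_{\Pi_0}(t)|_p\,\|M(\Lambda_\mathfrak p)\|\le\|M(\Lambda)\|,$$
which is (6).

**Step 3: the companion weight.** By (6) and the ultrametric inequality, $\sum_\mathfrak p pM(\Lambda_\mathfrak p)\ne M(\Lambda)$. Fact 3 and exactness now give
$$M\Big(\bigotimes_\mathfrak p\sigma'\Big)\cong M(\Lambda)\Big/\sum_\mathfrak p pM(\Lambda_\mathfrak p)\ne0.$$

**Step 4: removing the twist.** For a finite idele $a$, let $\mathbf N(a)$ be the norm of its fractional ideal. Let $\nu(a)\in\mathbf F_p^\times$ be the reduction of the $p$-adic unit $\mathbf N(a)\prod_{\mathfrak p\mid p}a_\mathfrak p^{-1}$. The character $\nu$ is trivial on totally positive elements of $F$. It sends a uniformiser at $v\nmid p$ to $\mathbf Nv$, and a unit idele $u$ to $\prod_\mathfrak p\bar u_\mathfrak p^{-1}$.

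Multiplication by $(\nu\circ\det)^{1-k}$ is thus a $D_+^\times$-equivariant isomorphism
$$\mathcal A\Big(\bigotimes_\mathfrak p\sigma'\Big)\xrightarrow{\ \sim\ }\mathcal A(V_{k'}/pV_{k'}).$$
It multiplies the eigenvalues of $T_v$ by $\mathbf Nv^{1-k}$, and those of $S_v$ by $\mathbf Nv^{2-2k}$. Hence $M'(V_{k'}/pV_{k'})\ne0$.

By Lemma 4, $M'(V_{k'})$ is a nonzero free $\mathcal O$-module. By (5), there is a form $\pi'$ of weight $k'$ and level $\mathfrak n$ with
$$\bar\rho_{\pi'}\cong\bar\rho\otimes\omega^{1-k}=\bar\rho\otimes\omega^{k'-1}.\qquad∎$$

## References

- [BDJ] K. Buzzard, F. Diamond, F. Jarvis, *On Serre's conjecture for mod $\ell$ Galois representations over totally real fields*, Duke Math. J. 155 (2010).
- [BM] C. Breuil, A. Mézard, *Multiplicités modulaires raffinées*, Bull. Soc. Math. France 142 (2014).
- [Br] C. Breuil, *Sur un problème de compatibilité local-global modulo $p$ pour $\mathrm{GL}_2$*, J. reine angew. Math. 692 (2014).
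- [Ca] H. Carayol, *Sur les représentations $\ell$-adiques associées aux formes modulaires de Hilbert*, Ann. Sci. École Norm. Sup. 19 (1986).
- [CDT] B. Conrad, F. Diamond, R. Taylor, *Modularity of certain potentially Barsotti–Tate Galois representations*, J. Amer. Math. Soc. 12 (1999).
- [CV] R. Coleman, J. F. Voloch, *Companion forms and Kodaira–Spencer theory*, Invent. Math. 110 (1992).
- [De] M. Demazure, *Lectures on $p$-divisible groups*, Lecture Notes in Math. 302, Springer, 1972.
- [EGS] M. Emerton, T. Gee, D. Savitt, *Lattices in the cohomology of Shimura curves*, Invent. Math. 200 (2015).
- [FJ] G. Faltings, B. Jordan, *Crystalline cohomology and $\mathrm{GL}(2,\mathbf Q)$*, Israel J. Math. 90 (1995).
- [G1] T. Gee, *Companion forms over totally real fields*, Manuscripta Math. 125 (2008); arXiv:math/0408167.
- [G2] T. Gee, *Companion forms over totally real fields, II*, Duke Math. J. 136 (2007); arXiv:math/0507507.
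- [GG] T. Gee, D. Geraghty, *Companion forms for unitary and symplectic groups*, Duke Math. J. 161 (2012).
- [GK] T. Gee, M. Kisin, *The Breuil–Mézard conjecture for potentially Barsotti–Tate representations*, Forum Math. Pi 2 (2014).
- [GLS] T. Gee, T. Liu, D. Savitt, *The Buzzard–Diamond–Jarvis conjecture for unitary groups*, J. Amer. Math. Soc. 27 (2014).
- [Gr] B. Gross, *A tameness criterion for Galois representations associated to modular forms (mod $p$)*, Duke Math. J. 61 (1990).
- [JL] H. Jacquet, R. Langlands, *Automorphic forms on $\mathrm{GL}(2)$*, Lecture Notes in Math. 114, Springer, 1970.
- [MS] Y. Matsushima, G. Shimura, *On the cohomology groups attached to certain vector valued differential forms on the product of the upper half planes*, Ann. of Math. 78 (1963).
- [OT] J. Tate, F. Oort, *Group schemes of prime order*, Ann. Sci. École Norm. Sup. 3 (1970).
- [Sa] D. Savitt, *On a conjecture of Conrad, Diamond, and Taylor*, Duke Math. J. 128 (2005).
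- [ST] J.-P. Serre, J. Tate, *Good reduction of abelian varieties*, Ann. of Math. 88 (1968).
- [Wi] A. Wiles, *On ordinary $\lambda$-adic representations associated to modular forms*, Invent. Math. 94 (1988).
- [YZZ] X. Yuan, S.-W. Zhang, W. Zhang, *The Gross–Zagier formula on Shimura curves*, Ann. of Math. Studies 184, Princeton, 2013.
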